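\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{fullpage}

\newcommand{\f}{\hat{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A complete characterization of the networks with the uniqueness property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network has the uniqueness property if, in every nonatomic congestion game played on it with strictly increasing user-specific costs, all equilibria induce the same arc flows. Such networks were characterized by Milchtaich when there is one origin-destination pair, and by Meunier and Pradeau when the network is a bidirectional ring. We determine them for all bidirectional networks and all sets of origin-destination pairs. The answer is given both as an explicit description of the blocks of the network and as a list of $27$ excluded minors, and it can be tested in linear time. The proof rests on a criterion valid for arbitrary strategy sets, and hence for directed networks too: uniqueness holds exactly when every nonsingular square submatrix of a certain $\{0,\pm1\}$-matrix is sign-nonsingular. Whenever uniqueness fails, it fails for affine cost functions and strict equilibria.
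\end{abstract}

\maketitle

\section{Introduction}

Traffic on roads or in communication networks is commonly described as a game between a continuum of users. Each of them looks for a cheapest path to a destination, and the cost of an arc grows with the number of users it carries. A Nash equilibrium of this game is the usual prediction of the traffic, so one would like to know when the prediction is unambiguous.

The model goes back to \citet{Wa52} and \citet{Be56}. If all users perceive the same strictly increasing costs, the equilibrium flows minimize a strictly convex function and are unique. With user-specific costs, the answer depends on the network. Uniqueness holds for parallel routes \citep{Mi00,Ko04}, and \citet{Mi05} found all two-terminal networks on which it holds for every choice of costs. This is the {\em uniqueness property}. \citet{MP14} took up the case of several origin-destination pairs. They proved that a ring has the property exactly when no arc lies in three routes, and deduced a necessary condition for other networks. They left open the general characterization, as well as the question whether the property is inherited by minors. To our knowledge, neither has been settled since. The analogous problem for atomic users splitting their demand has been studied for networks \citep{RiSh07,BFHH15} and for polymatroids \citep{HT18,Ha26}.

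This paper answers both questions. We describe all networks with the uniqueness property, with no restriction on the graph or on the origin-destination pairs. The property is closed under taking minors, it is characterized by $27$ excluded minors with at most four vertices each, and it can be decided in linear time. We obtain this from a necessary and sufficient condition for uniqueness in arbitrary nonatomic congestion games with user-specific costs.

\section{Preliminaries on graphs}

Graphs are finite and have no loops. Parallel edges are allowed, and two of them form a cycle. Each edge of an undirected graph gives two opposite {\em arcs}. Paths do not repeat vertices and are identified with their sets of arcs.

A graph is {\em $2$-connected} if it is connected, has at least two edges, and has no cut vertex. By a classical theorem of Whitney, such a graph is built from a cycle by successively adding {\em ears} (paths meeting the current graph exactly in their two distinct ends), and all intermediate graphs are $2$-connected. A {\em block} of a graph is a maximal subgraph that is a single edge or is $2$-connected. If $B$ is a block and $x$ is a vertex in the same component, all paths from $x$ to $B$ first meet $B$ at the same vertex, denoted by $\pi_B(x)$.

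A {\em theta graph} is the union of $q\geq3$ internally disjoint paths $S_1,\ldots,S_q$, its {\em branches}, with the same ends $u$ and $v$, its {\em poles}. The other vertices are {\em inner}. A $2$-connected graph with at most two vertices of degree three or more is a cycle or a theta graph. An ordered pair $(x,y)$ of distinct vertices {\em lies on} $S_j$ if $x$ and $y$ both belong to $S_j$. Its {\em interval} is then the set of edges of $S_j$ between $x$ and $y$. It is {\em forward} if $x$ comes before $y$ when $S_j$ is followed from $u$ to $v$, and {\em backward} otherwise. The same two words apply to arcs. The pairs $(u,v)$ and $(v,u)$ lie on every branch, and any other pair lies on at most one.

\section{Model}\label{sec:model}

We keep the setting of \citet{MP14}. A {\em network} $(G,H)$ consists of an undirected {\em supply graph} $G=(V,E)$ and a simple {\em demand digraph} $H=(T,L)$ with $T\subseteq V$. The arcs of $H$ are the {\em OD-pairs} and their ends are the {\em terminals}. We also write $(G,L)$ for the network. Let $A$ be the set of arcs of $G$. For $\ell=(o,d)\in L$, the set $\RR_\ell$ of {\em routes} of $\ell$ consists of the paths from $o$ to $d$ and is assumed to be nonempty.

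The users form a bounded real interval $I$ of positive length, with the Lebesgue measure $\lambda$. It is partitioned into measurable, possibly empty, sets $I_\ell$ with $\ell\in L$. A {\em strategy profile} is a measurable map $\sigma$ with $\sigma(i)\in\RR_\ell$ for $i\in I_\ell$. It induces the {\em flows}
$$f_a=\lambda\{i\in I:\,a\in\sigma(i)\}\qquad(a\in A).$$
Each user $i$ has, for each arc $a$, a continuous and strictly increasing cost function $c^i_a:\mathbb{R}_+\to\mathbb{R}_+$, with $i\mapsto c_a^i(x)$ measurable for every $x$. Users with the same cost functions form a {\em class}. The profile $\sigma$ is an {\em equilibrium} if, for all $\ell$ and all $i\in I_\ell$, the route $\sigma(i)$ minimizes $\sum_{a\in r}c_a^i(f_a)$ over $r\in\RR_\ell$. It is {\em strict} if $\sigma(i)$ is always the only minimizer. The network has the {\em uniqueness property} if, for every partition of $I$ and all cost functions, any two equilibria induce the same flows.

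These definitions make sense for any finite set $A$ and any finite collection $(\RR_\ell)_{\ell\in L}$ of nonempty families of subsets of $A$. We call such a collection a {\em strategy system}, and we still speak of arcs and routes. Directed and mixed supply graphs give examples.

A {\em minor} of a network is obtained by deleting OD-pairs, edges, or isolated vertices, and by contracting edges of $G$. Along the way, loops and OD-pairs without a route are discarded, and equal OD-pairs are merged. Finally, the {\em demand induced} on a block $B$ of $G$ is
$$L_B=\{(\pi_B(o),\pi_B(d)):\ (o,d)\in L\text{ is in the component of $B$ and }\pi_B(o)\neq\pi_B(d)\}.$$

\section{Results}

Our main result is the following. It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
For any network $(G,H)$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] $(G,H)$ has the uniqueness property.
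\item[(ii)] Every block $B$ of $G$ with $L_B\neq\emptyset$ is a single edge, or a cycle in which each arc lies in at most two routes of $(B,L_B)$, or a theta graph, with poles $u$ and $v$, for which one of the following holds:
\begin{itemize}
\item[(a)] $L_B\subseteq\{(x,y),(y,x)\}$ for some vertices $x$ and $y$;
\item[(b)] $L_B$ consists of a forward pair and a backward pair lying on a common branch;
\item[(c)] $L_B\subseteq\{(u,w),(w,u),(v,w),(w,v)\}$ for some inner vertex $w$.
\end{itemize}
\item[(iii)] None of the $27$ networks of Table~\ref{tab:minors} in the Appendix is a minor of $(G,H)$.
\end{itemize}
\end{theorem}

When $G$ is a cycle, we recover the main theorem of \citet{MP14}. When $|L|=1$, assertion (ii) says that every block crossed by the routes is an edge, a cycle, or a theta graph, which is the characterization of \citet{Mi05} by nearly parallel networks. Our proof does not assume either result. Section~\ref{sec:test} shows how to test (ii) in linear time.

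The main tool applies to any strategy system. Write $\chi(r)\in\{0,1\}^A$ for the incidence vector of a route $r$. A {\em switch} is a vector $\chi(Q)-\chi(P)$, where $P\neq Q$ belong to the same family $\RR_\ell$ and, for some vector $g\in\mathbb{R}^A$ with positive entries, are the only two minimizers of $g\cdot\chi(r)$ over $\RR_\ell$. The opposite of a switch is a switch. The {\em switch matrix} $Z$ has the switches as rows and its columns are indexed by $A$.

A switch $z$ {\em opposes} a vector $\Delta\in\mathbb{R}^A$ if $z(a)\Delta(a)<0$ for some arc $a$. An {\em obstruction} is a nonempty finite family of switches $z_1,\ldots,z_m$ with positive weights $\omega_1,\ldots,\omega_m$ such that every $z_k$ opposes $\Delta=\sum_k\omega_kz_k$. In particular, $\Delta\neq0$. A square matrix is {\em sign-nonsingular} if the expansion of its determinant has a nonzero term and all its nonzero terms have the same sign.

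\begin{theorem}\label{thm:criterion}
For any strategy system, the following assertions are equivalent.
\begin{itemize}
\item[(i)] The uniqueness property holds.
\item[(ii)] There is no obstruction.
\item[(iii)] Every nonsingular square submatrix of $Z$ is sign-nonsingular.
\end{itemize}
Moreover, if a submatrix of order $m$ violates \textup{(iii)}, then some game with at most $m$ classes and affine cost functions has two strict equilibria that differ in their flows and in the cost paid by every user.
\end{theorem}

Conditions (ii) and (iii) have close relatives in the theory of chemical reaction networks. Matrices satisfying (iii) are called {\em strongly sign determined} by \citet{BDB07}, and (ii) resembles the {\em concordance} of \citet{SF12}; see \citet{BP16} for the links between such conditions. The equivalence of (ii) and (iii) is a standard argument on principal minors, in the manner of \citet{FP66}. What we add is that these conditions, applied to the switches, decide the uniqueness of equilibrium flows. Sets of strategies minimizing a positive weight vector also appear in the recent work of \citet{CWY26} on Braess's paradox, where costs are common to all users.

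\section{Proof of the criterion for strategy systems}\label{sec:criterion}

\subsection{If there is no obstruction, the uniqueness property holds}

We first split the move of a user into switches.

\begin{lemma}\label{lem:decomp}
Let $c,\hat c\in\mathbb{R}^A$ have positive entries, and let $P$ and $Q$ be routes of $\RR_\ell$ of minimum cost for $c$ and for $\hat c$ respectively. Then $\chi(Q)-\chi(P)$ is a nonnegative combination of switches $z$ with $(\hat c-c)\cdot z\leq0$.
\end{lemma}

\begin{proof}
Set $h=\hat c-c$. For $t\in[0,1]$, let $F_t$ be the face of the polytope $\operatorname{conv}\{\chi(r):r\in\RR_\ell\}$ on which $c+th$ is minimum. Each edge of $F_t$ is the set of minimizers over the whole polytope of a small perturbation of $c+th$, which is a positive vector. Such an edge contains only two $\{0,1\}$-vectors, so the difference of its ends is a switch.

The minimum of $c+th$ is piecewise affine in $t$. Hence there are $0=t_0<\cdots<t_n=1$ and routes $P_1,\ldots,P_n$ such that $P_j$ is optimal for all $t\in[t_{j-1},t_j]$. Set $P_0=P$ and $P_{n+1}=Q$. For $0\leq j\leq n$, both $\chi(P_j)$ and $\chi(P_{j+1})$ are vertices of $F_{t_j}$. Recall that a polytope is contained in the cone spanned by the edges leaving any one of its vertices.

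For $j<n$, the vertex $\chi(P_{j+1})$ minimizes $h$ over $F_{t_j}$, because it is still optimal at $t_{j+1}$. Thus $\chi(P_j)-\chi(P_{j+1})$ is a nonnegative combination of switches $z$ with $h\cdot z\geq0$. Likewise, $\chi(P_n)$ maximizes $h$ over $F_1$, so $\chi(P_{n+1})-\chi(P_n)$ is a nonnegative combination of switches $z$ with $h\cdot z\leq0$. In all cases $\chi(P_{j+1})-\chi(P_j)$ has the required form, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}$\Rightarrow$\textup{(i)} in Theorem~\ref{thm:criterion}]
Let $\sigma$ and $\hat\sigma$ be equilibria with flows $f\neq\f$, and set $\Delta=\f-f$. Group the users according to their index $\ell$ and their routes $P=\sigma(i)$ and $Q=\hat\sigma(i)$. Then $\Delta$ is a positive combination of the vectors $\chi(Q)-\chi(P)$ of the groups of positive measure.

Take a user $i$ in such a group, and set $c(a)=c_a^i(f_a)$ and $\hat c(a)=c_a^i(\f_a)$. The vectors $\hat c-c$ and $\Delta$ have the same signs. Since $f$ is positive on $P$ and $\f$ is positive on $Q$, the vector $c$ is positive on $P$ and $\hat c$ is positive on $Q$. We may therefore replace all zero entries of $c$ and $\hat c$ by the same small positive number: $P$ and $Q$ remain optimal and the signs of $\hat c-c$ do not change. Lemma~\ref{lem:decomp} now applies. If one of the switches $z$ it provides does not oppose $\Delta$, then all terms of $(\hat c-c)\cdot z$ are nonnegative, hence zero, and $z$ vanishes on the support of $\Delta$.

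So $\Delta$ is a positive combination of switches, each of which opposes $\Delta$ or vanishes on its support. Discard those of the second kind. The new sum coincides with $\Delta$ on the support of $\Delta$, so at least one switch remains, and all remaining switches oppose the new sum. They form an obstruction.
\end{proof}

\subsection{If there is an obstruction, a counterexample exists}\label{subsec:realize}

Consider an obstruction $z_1,\ldots,z_m$, with weights scaled so that $\sum_k\omega_k=\lambda(I)$. Write $z_k=\chi(Q_k)-\chi(P_k)$ with $P_k,Q_k\in\RR_{\ell_k}$. Let $g_k$ be a positive vector for which $P_k$ and $Q_k$ are the only minimizers, and let $a_k$ satisfy $z_k(a_k)\Delta(a_k)<0$. Cut $I$ into intervals $I^k$ of length $\omega_k$, and assign the users of $I^k$ to $\ell_k$. They take $P_k$ in the profile $\sigma$ and $Q_k$ in the profile $\hat\sigma$. The flows satisfy $\f-f=\Delta\neq0$.

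Set $s_k(a_k)=1$ and $s_k(a)=\eta$ for $a\neq a_k$. For $\eta>0$ small enough, the term $a=a_k$ dominates the following two sums, so that
$$\alpha_k=\sum_as_k(a)z_k(a)\Delta(a)<0\qquad\text{and}\qquad\beta_k=\sum_as_k(a)\big(\chi(P_k)+\chi(Q_k)\big)(a)\,\Delta(a)\neq0.$$
Give the users $i\in I^k$ the cost functions
$$c_a^i(x)=g_k(a)+\eps\,s_k(a)\left(x-\frac{f_a+\f_a}{2}\right).$$
For $\eps>0$ small enough, these functions are positive and strictly increasing on $\mathbb{R}_+$, and under both profiles every other route of $\RR_{\ell_k}$ costs more than $P_k$ and $Q_k$. The cost of $Q_k$ minus that of $P_k$ is $-\eps\alpha_k/2>0$ under $\sigma$, and $\eps\alpha_k/2<0$ under $\hat\sigma$. Both profiles are thus strict equilibria. The costs paid by a user of $I^k$ in them differ by $\eps\beta_k/2\neq0$. This proves (i)$\Rightarrow$(ii).

\subsection{Obstructions and determinants}

Assertion (iii) fails exactly when some square submatrix of $Z$ has a nonzero determinant and a term of the opposite sign. Given switches $z_1,\ldots,z_m$ and arcs $a_1,\ldots,a_m$ with $z_k(a_k)\neq0$, define the matrix $M$ by $M_{kl}=z_k(a_k)z_l(a_k)$. For $X\subseteq\{1,\ldots,m\}$, its principal minor on $X$ is
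\begin{equation}\label{eq:minor}
\det M[X]=\prod_{k\in X}z_k(a_k)\cdot\det\big(z_l(a_k)\big)_{k,l\in X}.
\end{equation}

Suppose that the $z_k$ form an obstruction, with $z_k(a_k)\Delta(a_k)<0$. Then all entries of $M\omega$ are negative, so $(M+\Lambda)\omega=0$ for some diagonal matrix $\Lambda$ with positive diagonal. Therefore
$$0=\det(M+\Lambda)=\sum_X\det M[X]\prod_{k\notin X}\Lambda_{kk}.$$
The term $X=\emptyset$ is positive, so $\det M[X]<0$ for some $X$. By~\eqref{eq:minor}, the corresponding switches are distinct, so are the arcs, and they give a submatrix violating (iii).

Conversely, let a submatrix with rows $z_1,\ldots,z_m$ violate (iii). Order its columns $a_1,\ldots,a_m$ so that the diagonal term and the determinant have opposite signs. Then $\det M<0$, so $Mt=-\mu t$ for some $\mu>0$ and some nonzero real vector $t$. The vector $\Delta=\sum_kt_kz_k$ satisfies $z_k(a_k)\Delta(a_k)=-\mu t_k$. The switches $\sgn(t_k)z_k$ with $t_k\neq0$, weighted by $|t_k|$, thus form an obstruction with at most $m$ members. Together with Section~\ref{subsec:realize}, this completes the proof of Theorem~\ref{thm:criterion}.\qed

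\section{Proof of the characterization for networks}\label{sec:proof}

\subsection{Proof strategy and some preliminary results}

We prove the implications (ii)$\Rightarrow$(i), (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) of Theorem~\ref{thm:main} in Sections~\ref{subsec:uniq}, \ref{subsec:nonuniq}, and~\ref{subsec:reduce}. We start by identifying the switches.

\begin{claim}\label{claim:switch}
Two distinct routes $P$ and $Q$ of an OD-pair define a switch if and only if there are vertices $x$ and $y$ such that $P$ and $Q$ coincide up to $x$, are internally disjoint from $x$ to $y$, and coincide from $y$ on. This also holds for directed supply graphs.
\end{claim}

\begin{proof}
Let $P$ and $Q$ be the only shortest routes for positive lengths. They visit their common vertices in the same order, that of the distance from the origin, and they have equal lengths between consecutive common vertices. If they differed on two such stretches, exchanging one stretch would give a third shortest route. Conversely, under the stated condition, $P$ and $Q$ are the only routes contained in $P\cup Q$. It suffices to give them equal lengths and to make all other arcs very long.
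\end{proof}

The two paths from $x$ to $y$ form a cycle $C$ of $G$. We say that the switch is {\em carried} by $C$ and has {\em ends} $(x,y)$. Its support contains exactly one arc of each edge of $C$, and no other arc. Once $C$ is oriented, one of the two paths is positive and the other is negative. The switch is {\em normalized} if it equals $+1$ on the positive one.

\begin{lemma}\label{lem:minor}
The switch matrix of a minor of $(G,H)$ is a submatrix of the switch matrix of $(G,H)$. Hence the uniqueness property is inherited by minors.
\end{lemma}

\begin{proof}
We show that each switch of the minor is the restriction of a switch of $(G,H)$. For deletions, this is clear from Claim~\ref{claim:switch}. Suppose that an edge $e$ is contracted to a vertex $t$. Take two routes of the minor as in Claim~\ref{claim:switch}, and an OD-pair of $H$ whose image is their OD-pair. Lift the routes to routes of this pair by inserting an arc of $e$ where needed.

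If $t\notin\{x,y\}$, the lifts clearly have the shape required by Claim~\ref{claim:switch}. If $t=x$, the common initial part stops at one end of $e$. If neither lift uses $e$, or if only one does, the lifts separate at this end. If both use $e$, they separate at the other end. The shape is again the required one, and the case $t=y$ is symmetric. The last statement follows from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{lemma}\label{lem:block}
For each block $B$, the network $(B,L_B)$ is a minor of $(G,H)$. If all these networks have the uniqueness property, then so does $(G,H)$.
\end{lemma}

\begin{proof}
Delete the other components and contract all edges outside $B$. This sends each vertex $x$ to $\pi_B(x)$ and yields $(B,L_B)$.

A route from $o$ to $d$ that uses an edge of $B$ meets $B$ in a path from $\pi_B(o)$ to $\pi_B(d)$. Each switch of $(G,H)$ is carried by a cycle, which lies in some block $B$, and so it is a switch of $(B,L_B)$ extended by zeros. Distinct blocks have no arc in common. Given an obstruction of $(G,H)$, the members carried by the same block $B$ as $z_1$ therefore form an obstruction of $(B,L_B)$.
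\end{proof}

\subsection{If every block is as in (ii), the uniqueness property holds}\label{subsec:uniq}

By Lemma~\ref{lem:block}, we may assume that $G$ is a single block. If $G$ is an edge or $L$ is empty, there is no switch. In the other cases, we assume that there is an obstruction $\Delta=\sum_k\omega_kz_k$ and reach a contradiction.

\subsubsection{If $G$ is a cycle}
The argument is essentially that of \citet{MP14}. The switches are the vectors $\pm z_\ell$, where $z_\ell$ is the normalized switch with ends $\ell\in L$. Collecting terms gives $\Delta=\sum_\ell t_\ell z_\ell$. Choose $\ell$ with $|t_\ell|$ maximum. Then $t_\ell\neq0$, and $z=\sgn(t_\ell)z_\ell$ is a member of the obstruction. An arc $a$ in the support of $z$ is used by at most one other OD-pair, so $z(a)\Delta(a)\geq0$ by the choice of $\ell$. Thus $z$ does not oppose $\Delta$.

\subsubsection{If \textup{(c)} holds, or if \textup{(a)} holds with $x$ and $y$ on no common branch}
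In both cases, each branch contains at most one inner terminal, and an inner terminal is an end of every OD-pair. Split the arcs of each branch into two groups, as follows.

If the branch has no inner terminal, the groups consist of its forward arcs and of its backward arcs. A route that meets such a group contains it entirely.

If the branch has an inner terminal $w$, the groups consist of the arcs pointing away from $w$ and of the arcs pointing towards $w$. A route starting at $w$ contains exactly one of the two paths of the branch from $w$ to a pole, and no other arc of the branch. The symmetric statement holds for a route ending at $w$.

It follows that the columns of $Z$ within a group are equal up to sign. It also follows that a switch, being carried by the union of two branches, meets exactly two groups. Let $A_0$ contain one arc from each group. Each $z_k$ has two nonzero entries in $A_0$, and it opposes $\Delta$ at one of them. Hence $\sum_{a\in A_0}z_k(a)\sgn\Delta(a)\leq0$. Summing with the weights $\omega_k$ gives $\sum_{a\in A_0}|\Delta(a)|\leq0$, so $\Delta=0$.

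\subsubsection{If \textup{(b)} holds}
This also covers the rest of case (a), since deleting an OD-pair preserves uniqueness. Let $\ell$ be forward and $\ell'$ be backward, both on $S_1$, with intervals $J$ and $J'$. The pair $\ell$ has $q$ routes. The route $r_1$ consists of the forward arcs of $J$. For $j\geq2$, the route $r_j$ consists of the forward arcs of $S_j$ and the backward arcs of $S_1\setminus J$. The routes $r'_j$ of $\ell'$ are described in the same way, with $J'$ in place of $J$ and the directions exchanged.

Each member of the obstruction has the form $\chi(r_i)-\chi(r_j)$ or $\chi(r'_i)-\chi(r'_j)$. Collecting terms, we get
$$\Delta=\sum_jp_j\chi(r_j)+\sum_jp'_j\chi(r'_j)\qquad\text{with}\qquad\sum_jp_j=\sum_jp'_j=0.$$
Consequently:
\begin{itemize}
\item $\Delta=p_j$ on the forward arcs of $S_j$, for $j\geq2$;
\item $\Delta\in\{p_1,\,p_1-p'_1\}$ on the forward arcs of $J$;
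\item $-\Delta\in\{p_1,\,p_1-p'_1\}$ on the backward arcs of $S_1\setminus J$.
\end{itemize}
By symmetry, assume that $|p_1|\geq|p'_1|$. Then $p_1-p'_1$ is zero or has the sign of $p_1$. The list above shows that $\chi(r_i)-\chi(r_j)$ can oppose $\Delta$ only if $p_i<0$ or $p_j>0$. In either case $\sgn p_i-\sgn p_j\leq0$. Summing these inequalities with their weights over the members that come from $\ell$ gives $\sum_j|p_j|\leq0$. So $p=0$, and hence $p'_1=0$. Now $|p'_1|\geq|p_1|$ holds as well, and the same argument gives $p'=0$. Thus $\Delta=0$.\qed

\subsection{If a network of Table~\ref{tab:minors} is a minor, a counterexample exists}\label{subsec:nonuniq}

Consider the matrices
$$N_3=\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix}\qquad\text{and}\qquad N_4=\begin{pmatrix}1&1&0&1\\1&1&0&0\\0&0&1&1\\0&-1&-1&0\end{pmatrix}.$$
For each of them, the nonzero terms of the determinant are $+1$, $-1$, and $-1$. Both are therefore nonsingular and not sign-nonsingular, and they remain so when the signs of some columns are changed. We show that the switch matrix of each network of Table~\ref{tab:minors} contains $N_3$ or $N_4$ up to such changes. Lemma~\ref{lem:minor} and Theorem~\ref{thm:criterion} then give (i)$\Rightarrow$(iii).

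The next claim uses the choice of arcs made by \citet{MP14} for their counterexamples on rings.

\begin{claim}\label{claim:ring}
If a cycle carries three switches with pairwise distinct ends whose supports have a common arc, then $Z$ contains $N_3$ up to the signs of the columns.
\end{claim}

\begin{proof}
Orient the cycle so that the common arc is positive, and normalize the switches $z_1,z_2,z_3$. On these rows, the column of the common arc is $(1,1,1)$. For an edge $e$ of the cycle, let $X_e$ be the set of indices $k$ such that the positive path of $z_k$ uses $e$. Up to sign, the columns of the two arcs of $e$ are the incidence vectors of $X_e$ and of its complement. Any two indices are separated by some $X_e$, since the ends are distinct. Then $X_e$ or its complement has two elements. So, after renumbering, some column is $\pm(1,1,0)$. Separating the indices $1$ and $2$, and exchanging them if necessary, we find a column $\pm(1,0,1)$.
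\end{proof}

\noindent{\bf Family $\F_1$.} The arc $(0,n)$ of $R_n$ lies in a route of each of the three OD-pairs, so Claim~\ref{claim:ring} applies.

\medskip
\noindent{\bf Family $\F_2$.} Let $e_1,e_2$ be the edges joining $0$ and $1$, let $e'_1,e'_2$ be those joining $1$ and $2$, and let $e$ be the last edge. The triangle $\{e_i,e'_j,e\}$ carries a switch $z_{ij}$ whose ends are the OD-pair. Normalize these switches for the cyclic order $0,1,2$. The rows $z_{11},z_{12},z_{21}$ and the arcs of $e,e_1,e'_1$ used by $z_{11}$ give $N_3$.

\medskip
\noindent{\bf Families $\F_3$ and $\F_4$.} The graph is a theta graph with three branches. One pair $\ell$ lies on $S_1$, and the other pair $\ell'$ lies on $S_1$ (in $\F_3$) or on $S_2$ (in $\F_4$). Let $z_1$ and $z_2$ be the normalized switches with ends $\ell$ and $\ell'$ carried by $S_1\cup S_2$. Let $z_3$ be the switch of $\ell$ carried by $S_1\cup S_3$ that coincides with $z_1$ on $S_1$.

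Call an edge of $S_1\cup S_2$ {\em shared} if $z_1$ and $z_2$ use the same arc of it. The arc used by $z_1$ has the column $\pm(1,1,1)$ for a shared edge of $S_1$, the column $\pm(1,1,0)$ for a shared edge of $S_2$, and the column $\pm(1,0,1)$ for an unshared edge of $S_1$. In $\F_3$, the edge of $S_2$ is shared, and an edge of $S_1$ is shared exactly when it is in both intervals or in neither. In $\F_4$, an edge is shared exactly when it is in neither interval. In all eight networks, the three kinds of edges occur.

\medskip
\noindent{\bf Family $\F_5$.} We write routes as sequences of vertices. For $\{xy,ux\}$, take the couples of routes $(xuy,xuvy)$, $(xvy,xvuy)$, and $(uvx,uyvx)$. Their switches are carried by the triangle $uyv$, have ends $(u,y)$, $(v,y)$, and $(u,v)$, and all use the arc $(u,y)$. For $\{xy,yu\}$, take $(xuy,xvuy)$, $(xvy,xuvy)$, and $(yvu,yvxu)$. Their switches are carried by the triangle $uxv$, have ends $(x,u)$, $(x,v)$, and $(v,u)$, and all use the arc $(x,u)$. Claim~\ref{claim:ring} applies in both cases.

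\medskip
\noindent{\bf Family $\F_6$.} Three pairs $\ell_1,\ell_2,\ell_3$ lie on $S_1$. The first two are forward, with complementary intervals $J_1$ and $J_2$. The third is backward, with an interval $J_3\notin\{J_1,J_2\}$. Let $z(\ell,j)$ be the incidence vector of the route of $\ell$ inside $S_1$ minus that of its route through $S_j$. We take the rows $z(\ell_1,2)$, $z(\ell_1,3)$, $z(\ell_2,2)$, and $z(\ell_3,2)$.

On each edge of $S_1$, the pairs $\ell_1$ and $\ell_2$ use opposite arcs. The pair $\ell_3$ uses one of these two arcs, with the opposite sign. It uses the arc of $\ell_1$ exactly when the edge is in one and only one of $J_1$ and $J_3$. As $J_3\notin\{J_1,J_2\}$, there is an edge $e$ on which $\ell_3$ uses the arc of $\ell_1$, and an edge $e'$ on which it uses the arc of $\ell_2$. Take as columns the arc of $e'$ used by $\ell_1$, the arc of $e$ used by $\ell_1$, the arc of $e'$ used by $\ell_2$, and the forward arc of $S_2$. Up to sign, they are $(1,1,0,0)$, $(1,1,0,-1)$, $(0,0,1,-1)$, and $(1,0,1,0)$, which are the columns of $N_4$.\qed

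\subsection{If a block is not as in (ii), a network of Table~\ref{tab:minors} is a minor}\label{subsec:reduce}

By Lemma~\ref{lem:block}, we may assume that $G$ is $2$-connected, that $L\neq\emptyset$, and that $(G,L)$ violates (ii).

\subsubsection{If $G$ is neither a cycle nor a theta graph}
Keep one OD-pair $(o,d)$, and pass to a minimal minor that is $2$-connected, is neither a cycle nor a theta graph, and still has its OD-pair. Call its graph $G$ again. It has at least three vertices of degree three or more. A vertex of degree two would have two distinct neighbors, so one of its edges would not join $o$ and $d$ and could be contracted. Hence all degrees are at least three.

The last ear of $G$ is then a single edge $e$. The graph $G-e$ is $2$-connected, so by minimality it is a cycle or a theta graph. Therefore $G$ has three or four vertices. With three vertices, $G$ is a triangle with at least two multiple sides, and it contains the graph $K$ of the Appendix.

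With four vertices, $G-e$ is a theta graph with poles $u,v$, and $e$ joins its two inner vertices $x,y$. If these are on different branches, then $G$ contains the complete graph on four vertices, and we contract one of its edges that does not join $o$ and $d$. If they are on a branch $uxyv$, then $G$ contains a cycle of length four with $uv$ and $xy$ doubled, and we contract one of $ux$ and $yv$ that does not join $o$ and $d$. In both cases we get $K$, with $o\neq d$. Up to symmetry, the three possible OD-pairs on $K$ are those of $\F_2$.

\subsubsection{If $G$ is a cycle}
Keep three OD-pairs having routes through a common arc. Number the vertices $0,\ldots,n$ along the cycle so that this arc is $(0,n)$. Each pair is then some $(i,j)$ with $i<j$, and we associate with it the set of edges between $i$ and $j$ on the path $0,1,\ldots,n$. Together with $\emptyset$, this gives four distinct sets. Contract edges of the path as long as the four sets remain distinct.

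At the end, each edge of the path is the symmetric difference of two of the sets. Choose two such sets for each edge, and join them. As in the proof of Bondy's theorem \citep{Bo72}, the resulting graph on the four sets is a forest, because distinct singletons cannot have an empty symmetric difference. Hence $n\leq3$.

If $n=2$, the pairs are $\{01,12,02\}$. If $n=3$, the forest is a tree. Each nonempty set then arises from a smaller one by adding an edge, and the three added edges are distinct. According to the sizes of the sets, the possibilities are:
\begin{itemize}
\item sizes $1,1,1$: $\{01,12,23\}$;
\item sizes $1,1,2$: $\{01,12,13\}$, $\{01,23,13\}$, $\{01,23,02\}$, $\{12,23,02\}$;
\item sizes $1,2,2$: $\{12,02,13\}$;
\item sizes $1,2,3$: $\{01,02,03\}$, $\{12,02,03\}$, $\{12,13,03\}$, $\{23,13,03\}$.
\end{itemize}
In $\{12,02,13\}$, contracting the edge $03$ gives the network found for $n=2$, up to isomorphism. The symmetry exchanging $0$ with $1$ and $2$ with $3$ maps $\{12,13,03\}$ to $\{12,02,03\}$. The remaining networks form $\F_1$.

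\subsubsection{If $G$ is a theta graph}
In each case below we keep two or three OD-pairs. When these lie on branches, we keep three branches including the ones they need, and we shrink each branch without an inner terminal to one edge. To {\em keep} some edges of a branch means to contract all its other edges.

\medskip
\noindent{\bf Case 1: two pairs lie on a common branch, have the same direction, and their intervals $J,J'$ are not complementary in this branch.} Exchanging the poles if necessary, we assume that they are forward. If $J\cap J'\neq\emptyset$, keep one edge of $J\cap J'$ and one edge of the symmetric difference. Otherwise, keep one edge of $J$, one of $J'$, and one outside both. The result is in $\F_3$.

\medskip
\noindent{\bf Case 2: two pairs each lie on a branch, but not on a common one.} Say that $\ell$ lies on $S_1$ and $\ell'$ on $S_2$. Neither interval is a whole branch. If the pairs have the same direction, contract the edges of $S_2$ outside the interval of $\ell'$. Then $\ell'$ joins the poles, and Case~1 applies on $S_1$.

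Otherwise, say that $\ell$ is forward. In each of $S_1$ and $S_2$, keep one edge inside the interval and one edge outside. We get the graph $D$ with $\ell\in\{ux,xv\}$ and $\ell'\in\{vy,yu\}$. Three of these four networks form $\F_4$. The fourth, $\{xv,vy\}$, is mapped to $\{ux,yu\}$ by exchanging $u$ with $v$ and $x$ with $y$.

\medskip
\noindent{\bf Case 3: some pair $(x,y)$ lies on no branch.} Then $x$ and $y$ are inner vertices of different branches. As (a) fails, there is a pair $\ell'\notin\{(x,y),(y,x)\}$. Keep these two pairs.

Any vertex $t\notin\{u,v,x,y\}$ can be merged with one of its two neighbors so that $\ell'$ becomes neither a loop, nor $(x,y)$, nor $(y,x)$. Indeed, both neighbors could be forbidden only if they were $x$ and $y$, which are on no common branch. After removing all such vertices in this way and deleting surplus edges between the poles, we are left with $D$. Up to exchanging the poles, $\ell'$ is one of $ux$, $yu$, $uv$, $uy$, and $xu$.

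The first two possibilities form $\F_5$. If $\ell'$ is $uv$ or $uy$, contracting the edge $yv$ gives the pairs $xv$ and $uv$. If $\ell'=xu$, contracting the edge $xv$ gives the pairs $vy$ and $vu$. In both situations Case~1 applies.

\medskip
\noindent{\bf Case 4: none of the previous cases occurs.} Then all pairs lie on one branch, and any two with the same direction have complementary intervals. As (a) and (b) fail, two pairs do have the same direction. Up to exchanging the poles, they are $(u,w)$ and $(w,v)$ for an inner vertex $w$. Call their intervals $J_1$ and $J_2$. There is no third forward pair. As (c) fails, some backward pair has an interval $J_3\notin\{J_1,J_2\}$.

If $J_3$ meets both $J_1$ and $J_2$, keep one edge of $J_3\cap J_1$ and one of $J_3\cap J_2$. Otherwise, $J_3$ is strictly contained in one of the two intervals. Keep one edge of $J_3$, one edge of that interval outside $J_3$, and one edge of the other interval. The result is in $\F_6$.

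\medskip
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Certifying and testing the uniqueness property}\label{sec:test}

\subsection{Two corollaries}

\begin{corollary}\label{cor:small}
If a network does not have the uniqueness property, then there is a counterexample with affine costs and two strict equilibria that uses at most three OD-pairs and at most four classes.
\end{corollary}

\begin{corollary}\label{cor:cost}
A strategy system has the uniqueness property if and only if, in every game on it, each user pays the same cost in all equilibria.
\end{corollary}

For Corollary~\ref{cor:small}, each network of Table~\ref{tab:minors} has at most three OD-pairs and yields a submatrix of order at most four, so Lemma~\ref{lem:minor} and Theorem~\ref{thm:criterion} apply. For Corollary~\ref{cor:cost}, the flows determine the minimum cost of each user, and the converse is the last statement of Theorem~\ref{thm:criterion}.

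\subsection{How to decide the uniqueness property in linear time}

\begin{proposition}
Whether $(G,H)$ has the uniqueness property can be decided in time $O(|V|+|E|+|L|)$.
\end{proposition}

\begin{proof}
We may assume that $G$ is connected. Compute its blocks by depth-first search. Form the tree whose nodes are the vertices and the blocks of $G$, each block being adjacent to its vertices, and root it at a vertex. We have $(x,y)\in L_B$ exactly when $x,B,y$ are consecutive on the tree path of some OD-pair.

Let $y$ be the parent of $B$ and $x$ a child of $B$. Then $(x,y)\in L_B$ exactly when some OD-pair has its origin in the subtree of $x$ and its destination outside the subtree of $B$. To decide this for all $x$, number the nodes in preorder. Then compute, from the leaves up, the least and the greatest number of a destination whose origin is in a given subtree. The pairs $(y,x)$ are handled symmetrically.

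Any other element of $L_B$ joins two children of $B$ and comes from an OD-pair whose ends have $B$ as their nearest common ancestor. All these ancestors can be found in linear time \citep{HT84}. The two children are then read off during a traversal that stores the current root path in an array.

A block satisfying (ii) has $|L_B|\leq4$. For a cycle, this is because the two arcs of an edge together lie in $|L_B|$ routes. We therefore stop as soon as a block receives a fifth distinct pair. Otherwise, (ii) is checked on each block in time linear in its size.
\end{proof}

\section{Discussion}

\subsection{The list of excluded minors}

The family $\F_1$ consists of nine rings, in agreement with \citet{MP14}, who obtained the minimal rings by an enumeration whose details they omit. The family $\F_2$ belongs to the two-terminal theory of \citet{Mi05}. The other fifteen networks are theta graphs with two or three OD-pairs. Lemma~\ref{lem:minor} removes the assumption, made in \citep{MP14} for general minors, that the counterexample on the minor has strict equilibria.

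\begin{remark}
A direct check with assertion (ii), which is not used in the proofs, shows that in each network of Table~\ref{tab:minors} the deletion of an OD-pair, or the deletion or contraction of an edge, restores the uniqueness property. So no network can be dropped from the list.
\end{remark}

\subsection{When the supply graph is directed}

Theorem~\ref{thm:criterion} and Claim~\ref{claim:switch} characterize the uniqueness property for directed supply graphs as well. There, however, no analogue of Corollary~\ref{cor:small} holds. Hence there is no finite list of excluded minors either.

\begin{proposition}
For every $n\geq1$, there is an acyclic directed network with $n+2$ OD-pairs that does not have the uniqueness property, but has it as soon as any one OD-pair is deleted.
\end{proposition}

\begin{proof}
Start from vertex-disjoint arcs $b,a_0,\ldots,a_n$. Each OD-pair gets a new origin, a new destination, and two routes, which are completed by new connecting arcs. A first pair has one route through $a_0$ and one through $b$ and then $a_n$. A second pair has one route through $a_0$ and one through $b$. For $j=1,\ldots,n$, a further pair has one route through $a_j$ and one through $a_{j-1}$. The only link between two of the initial arcs goes from $b$ to $a_n$, and it creates no other route.

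Each pair has one switch up to sign. Denoting unit vectors by the names of the initial arcs, the restrictions of these switches to the initial arcs are
$$a_0-b-a_n,\qquad a_0-b,\qquad a_j-a_{j-1}\quad(j=1,\ldots,n).$$
These $n+2$ vectors span the whole space, so they form a nonsingular matrix. Match the row $a_j-a_{j-1}$ with the column $a_j$ for each $j\geq1$, and the first two rows with $a_0$ and $b$ in either order. This gives two nonzero terms of opposite signs, so the uniqueness property fails.

The bipartite graph of the nonzero entries of this matrix is a theta graph with three branches, and each connecting arc only adds a pendant vertex to it. After deleting any row, at most one cycle remains. Every square submatrix then has at most two nonzero terms, each equal to $\pm1$, so it is singular or sign-nonsingular. Theorem~\ref{thm:criterion} gives the uniqueness property.
\end{proof}

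We do not know whether the uniqueness property can be decided in polynomial time for directed supply graphs.

\section*{Appendix: The excluded minors}

The supply graphs are the following.
\begin{itemize}
\item $R_n$ is the cycle with vertices $0,1,\ldots,n$, in this order.
\item $K$ is the triangle $R_2$ with the edges $01$ and $12$ doubled.
\item $\Theta_n$ is $R_n$ with the edge $0n$ doubled. It is a theta graph with poles $u=0$ and $v=n$, whose branch $S_1$ is the path $0,1,\ldots,n$.
\item $D$ is the theta graph with branches $S_1=uxv$, $S_2=uyv$, and $S_3=uv$.
\end{itemize}
Each set in the table is the set of OD-pairs of one network, and $ij$ stands for the OD-pair $(i,j)$.

\begin{table}[htbp]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l}
\hline
Family & Supply graph & OD-pairs\\
\hline
$\F_1$ & $R_2$ & $\{01,12,02\}$\\
 & $R_3$ & $\{01,12,23\}$, $\{01,12,13\}$, $\{01,23,13\}$, $\{01,23,02\}$,\\
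 & & $\{12,23,02\}$, $\{01,02,03\}$, $\{12,02,03\}$, $\{23,13,03\}$\\
\hline
$\F_2$ & $K$ & $\{02\}$, $\{01\}$, $\{10\}$\\
\hline
$\F_3$ & $\Theta_2$ & $\{01,02\}$, $\{12,02\}$\\
 & $\Theta_3$ & $\{01,12\}$, $\{01,23\}$, $\{12,23\}$\\
\hline
$\F_4$ & $D$ & $\{ux,vy\}$, $\{xv,yu\}$, $\{ux,yu\}$\\
\hline
$\F_5$ & $D$ & $\{xy,ux\}$, $\{xy,yu\}$\\
\hline
$\F_6$ & $\Theta_2$ & $\{01,12,20\}$\\
 & $\Theta_3$ & $\{02,23,10\}$, $\{02,23,21\}$, $\{01,13,21\}$, $\{01,13,32\}$\\
\hline
\end{tabular}
\end{center}
\caption{The $27$ excluded minors for the uniqueness property}
\label{tab:minors}
\end{table}

\end{document}
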